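\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage[margin=2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{quest}{Question}
\newtheorem*{gmp}{Generalized Mahler Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\col}{\operatorname{col}}

\title{Undecidability of the simultaneous Mahler problem for the golden ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\varphi$ be the golden ratio. We prove that no algorithm decides whether a given finite union of polytopes in $\R^{33}/\Z^{33}$, defined over $\Q(\sqrt5)$, contains a whole sequence $(\xi\varphi^n)_{n\geq0}$ with $\xi\in\R^{33}$. The same holds for finite unions of boxes when the dimension is part of the input. We also show that the existence of an orbit avoiding a given polyhedral hole is undecidable for one fixed hyperbolic automorphism of a torus.
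\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The distribution of geometric progressions modulo 1 has been studied for more than a century. In 1916, Weyl \cite{We} showed that for every $\alpha>1$, the sequence $\xi\alpha^n$ is uniformly distributed for almost all real $\xi$. Much less is known about the exceptional $\xi$. In 1968, Mahler \cite{Ma} asked whether some $\xi>0$ has all the fractional parts of $\xi(3/2)^n$ in $[0,1/2)$, and this is still unanswered.

Many results have since been obtained for other bases and other target sets. Flatto--Lagarias--Pollington \cite{FLP} excluded short intervals for rational bases, Dubickas \cite{Du} treated algebraic bases, and recently Lu--Zheng \cite{LZ} and Chen--Ye--Zheng \cite{CYZ} considered negative rational bases and linear recurrences. We refer to the book \cite{Bu} for an overview. One would like to have a method that handles every target set, also for several progressions at once. For $R\subset\T^d=\R^d/\Z^d$, put
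\[
Z_\alpha(R)=\{\xi\in\R^d\mid \xi\alpha^n \bmod \Z^d\in R\text{ for all }n\geq0\}.
\]

\begin{gmp}
Fix a real algebraic number $\alpha>1$. Given a finite union $R\subset\T^d$ of polytopes defined over $\Q(\alpha)$, decide whether $Z_\alpha(R)$ is non-empty.
\end{gmp}

When $\alpha$ is an integer, there is such an algorithm in every dimension. The base $\alpha$ expansions of the points of $R$ are recognized by a finite automaton \cite{BRW}, and hence so are those of the points of $Z_\alpha(R)$ in the unit cube. For the same reason, $Z_\alpha(R)$ then contains a rational point whenever it is non-empty.

The natural next case is the golden ratio $\varphi=(1+\sqrt5)/2$. Here the problem concerns a hyperbolic automorphism of a torus with a hole. Such systems were studied, e.g., by Bundfuss--Kr\"uger--Troubetzkoy \cite{BKT}, who showed that the surviving orbits generically form a subshift of finite type, and by Hare--Sidorov \cite{HS}. As the automorphism has a finite Markov partition, one might expect the answer to be the same as for integers. Our main result shows that it is not.

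\begin{thm}\label{thm:main}
There is no algorithm that decides, given a finite union $R\subset\T^{33}$ of polytopes defined over $\Q(\sqrt5)$, whether $Z_\varphi(R)\neq\emptyset$. Neither is there one for finite unions $R\subset\T^d$ of boxes with vertices in $\Q(\sqrt5)^d$, where $d$ is part of the input.
\end{thm}

The existence of points over the base field fails as well.

\begin{cor}\label{cor:field}
There is a finite union $R\subset\T^{33}$ of closed polytopes defined over $\Q(\sqrt5)$ such that $Z_\varphi(R)$ is non-empty, but contains no point of $\Q(\sqrt5)^{33}$.
\end{cor}

Our construction also has the following dynamical consequence.

\begin{thm}\label{thm:torus}
Let $M$ be the hyperbolic automorphism $(y,y')\mapsto(y',y+y')$ of $\T^{33}\times\T^{33}$. There is no algorithm that decides, given a finite union $U$ of open polytopes defined over $\Q(\sqrt5)$, whether some forward orbit of $M$ is contained in $U$.
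\end{thm}

Theorem \ref{thm:main} is analogous to Conway's theorem \cite{Co} on the undecidability of the generalized Collatz problem. The closest earlier results that we know of are the undecidability of mortality for piecewise affine maps, proved by Blondel--Bournez--Koiran--Papadimitriou--Tsitsiklis \cite{B+}, and of multiple reachability for linear maps with semialgebraic initial sets, proved by Karimov--Kelmendi--Ouaknine--Worrell \cite{KKOW}. In the former, the map itself carries out a computation, while in the latter, the initial set encodes a Diophantine equation. In our setting there is a single fixed linear map and all the constraints are linear. Note that our results say nothing about $d=1$, or about Mahler's base $3/2$.

\medskip

Let us outline the proof. The value of $\xi\varphi^n$ modulo 1 is a sum of contributions of the digits of $\xi$ to the right and to the left of the $n$th place, and the two sides decay at the same rate. This is the well-known arithmetic coding of toral automorphisms \cite{SV,Sc}. A linear inequality can therefore compare the digits on the two sides of a given place and read off the first pair that differs, however distant it is. Comparisons of this kind are classical in the theory of the Markoff spectrum, see \cite{Re}. We formalize them as \emph{mirror systems} in Section \ref{sec:prel}.

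A mirror system can copy arbitrarily long words. The difficulty is that, by compactness, an orbit can avoid any single computation by staying forever inside one long word. As in the works of Hooper \cite{Ho} and Robinson \cite{Ro}, we overcome this by forcing nested computations of all sizes. In Section \ref{sec:levels} we force a dyadic hierarchy based on the paperfolding sequence \cite{DMP}. In Section \ref{sec:rect} we place on it larger and larger rectangles tiled by a given set of Wang tiles. Section \ref{sec:frac} translates the construction into polytopes and proves Theorem \ref{thm:precise}, from which the results above are deduced in Section \ref{sec:precise}.

\section{Preliminaries}\label{sec:prel}

Throughout the paper, $K=\Q(\sqrt5)$ and $Z(R)=Z_\varphi(R)$. A \emph{polytope} is the image in $\T^d$ of a bounded subset of $\R^d$ given by finitely many non-strict linear inequalities with coefficients in $K$. It is a \emph{box} if each inequality involves only one coordinate. Strict inequalities give an \emph{open polytope}. A \emph{Fibonacci sequence} is a sequence $(y_n)_{n\geq0}$ in $\T^d$ with $y_{n+2}=y_{n+1}+y_n$, for example $y_n=\xi\varphi^n$. All constants implied by the $O$-notation are absolute.

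\subsection{Wang tiles}

A \emph{Wang tile} is a unit square with a colour on each of its sides. A finite set $\Theta$ of Wang tiles \emph{tiles} a region of the square grid if the region can be filled with translates of its elements so that the colours agree on common sides. By compactness, $\Theta$ tiles the plane if and only if it tiles arbitrarily large squares.

\begin{thm}[Berger \cite{Be}]\label{thm:berger}
There is no algorithm that decides whether a given finite set of Wang tiles tiles the plane.
\end{thm}

\subsection{Digits}

Let $L$ be a positive even integer, and put $\beta=\varphi^L$, $\lambda=\beta^{-1}$, and $\tau=\beta+\lambda\in\Z$.

\begin{lem}\label{lem:digits}
\begin{enumerate}
\item Let $(Y_m)_{m\geq0}$ be a bounded real sequence, and for $m\geq1$ put
\[
D_m=\frac{\tau Y_m-Y_{m-1}-Y_{m+1}}{\beta-\lambda}.
\]
Then there is $e\in\R$ such that $Y_m=\sum_{j\geq1}\lambda^{|m-j|}D_j+\lambda^me$ for all $m\geq0$.
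\item Let $(D_j)_{j\geq-1}$ be a bounded sequence of integers and $\xi=(\beta-\lambda)^{-1}\sum_jD_j\lambda^j$. Then
\[
\xi\beta^m\equiv(\beta-\lambda)^{-1}\sum_j\lambda^{|m-j|}D_j\pmod 1\qquad\text{for all }m\geq0.
\]
\end{enumerate}
\end{lem}
\begin{proof}
(1) The number $\tau\lambda^{|m|}-\lambda^{|m-1|}-\lambda^{|m+1|}$ equals $\beta-\lambda$ for $m=0$ and vanishes otherwise. Thus $Y_m-\sum_j\lambda^{|m-j|}D_j$ is a linear combination of $\beta^m$ and $\lambda^m$. Being bounded, it is a multiple of $\lambda^m$.

(2) The two sides differ by $\sum_{j<m}D_j(\beta^{m-j}-\lambda^{m-j})/(\beta-\lambda)$, which lies in $\Z[\tau]=\Z$.
\end{proof}

\subsection{Mirror systems}

Let $A$ be a finite alphabet. A \emph{view} is a map $\pi:A\to V$, where $V$ is a finite set with an involution $v\mapsto\bar v$ and with a distinguished element $\star=\bar\star$ outside the image of $\pi$.

We consider sequences of letters $x_n\in A$ that are either \emph{two-sided} ($n\in\Z$) or \emph{one-sided} ($n\geq1$), and we refer to the indices as \emph{sites}. In the one-sided case we put $\pi(x_0)=\star$. Given a site $n$, let $j\geq1$ be minimal such that
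\[
\pi(x_{n+j})\neq\overline{\pi(x_{n-j})}.
\]
We say that $\pi$ \emph{breaks at distance} $j$, and we call the pair $\bigl(\pi(x_{n-j}),\pi(x_{n+j})\bigr)$ the \emph{break} of $\pi$ at $n$. In a one-sided sequence, the break always exists and $j\leq n$. In a two-sided one, it need not exist.

A \emph{mirror system} consists of an alphabet $A$, of subsets $A_n\subset A$ depending only on $n$ modulo $32$, of finitely many views, and, for every view $\pi$ and letter $x$, of a set
\[
\Omega_\pi(x)\subset\{(u,v)\in V^2\mid v\neq\bar u\}
\]
of \emph{allowed breaks}. A sequence is \emph{admissible} if for every site $n$ we have $x_n\in A_n$ and the break of each view $\pi$ at $n$, if it exists, lies in $\Omega_\pi(x_n)$.

\section{A more precise version of the main results}\label{sec:precise}

All the results from the Introduction follow from one reduction.

\begin{thm}\label{thm:precise}
Given a finite set $\Theta$ of Wang tiles, one can compute a finite list of polytopes in $\T^{d}$, $d=33$, with the following properties. Let $R$ be their union, and let $R^\circ\subset R$ be the union of the open polytopes obtained by making all the defining inequalities strict.
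\begin{enumerate}
\item If $\Theta$ tiles the plane, then $Z(R^\circ)\neq\emptyset$.
\item If $Z(R)\neq\emptyset$, or if $R^\circ$ contains a Fibonacci sequence, then $\Theta$ tiles the plane.
\item $Z(R)\cap K^d=\emptyset$.
\end{enumerate}
If $d$ is allowed to depend on $\Theta$, then all the polytopes can be taken to be boxes.
\end{thm}

\begin{proof}[Proof of Theorems $\ref{thm:main}$ and $\ref{thm:torus}$ and of Corollary $\ref{cor:field}$]
By (1) and (2), $Z(R)\neq\emptyset$ if and only if $\Theta$ tiles the plane, and so Theorem \ref{thm:main} follows from Theorem \ref{thm:berger}. The forward orbits of $M$ in $U=R^\circ\times\T^{33}$ correspond to the Fibonacci sequences in $R^\circ$, which gives Theorem \ref{thm:torus} in the same way. For Corollary \ref{cor:field}, apply (1) and (3) to any $\Theta$ that tiles the plane.
\end{proof}

From now on, $\Theta$ is fixed. In the next two sections we build from it a mirror system with 15 views, adding components to the letters as we need them.

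\section{Forcing the levels}\label{sec:levels}

Every letter has
\begin{itemize}
\item a \emph{mark} $\nu\in\Z/3\Z$,
\item an \emph{arrow} $a=\pm1$, where $+1$ points to the right,
\item two \emph{registers} $c^-,c\in\Z/3\Z$, such that either $c=c^-$, or $\nu=0$ and $c=c^-+1$.
\end{itemize}
If $c\neq c^-$, the letter is \emph{flagged} and $c$ is its \emph{class}. We use the same terms for the site that carries the letter.

Each view shows some of the components of certain letters, and sends all the other letters to a \emph{blank} symbol. Its involution reverses the arrow (if shown) and changes nothing else. In a break at a site $n$, the \emph{front entry} is the one on the side to which $n$ points, and the other one is the \emph{back entry}.

We describe the sets $\Omega_\pi(x)$ by rules. A break that does not involve $\star$ is allowed unless it violates one of them. A pair with right entry $\star$ is never allowed. A pair with left entry $\star$ is always allowed, except in the view $\pi_1$ below at sites that point to the left.

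The intended solution is the one-sided \emph{model sequence}. Put $k_i=3i(i+1)/2$ for $i\geq0$. Let $c_k=i\bmod3$ for $k_i\leq k<k_{i+1}$, and $c_{-1}=2$. A site $n=2^ku$ with odd $u$ has \emph{level} $k$, mark $k\bmod3$, arrow $a\equiv u\pmod4$, and registers $(c_{k-1},c_k)$. Note that $n+a2^k$ has level $k+1$, whereas $n-a2^k$ is divisible by $2^{k+2}$.

For $n>0$ with $16\nmid n$, let $A_n$ consist of the letters whose mark, arrow, and registers are those of the site $n$ in the model sequence. This depends only on $n$ modulo $32$. For $16\mid n$, let $A_n=A$.

\subsection{Marks and arrows}

The view $\pi_1$ shows the mark of every letter, and $\pi_2$ shows its mark and arrow. At a site with mark $\nu$ and arrow $a$, we impose two rules.
\begin{itemize}
\item[(M1)] In the break of $\pi_1$, the front mark is $\nu+1$, or the front mark is $\nu+2$ and the back mark is $\nu+1$.
\item[(M2)] In the break of $\pi_2$, one of the following holds: the marks differ and the front one is $\nu+1$; both entries are $(\nu+1,a)$; both entries are $(\nu,-a)$.
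\end{itemize}

We call a two-sided sequence \emph{regular} if there are arithmetic progressions $\Z=H_0\supset H_1\supset\cdots$, where $H_k$ has difference $2^k$, such that every site $n$ of $P_k=H_k\setminus H_{k+1}$ has mark $k\bmod 3$, and its arrow $a$ satisfies $n+a2^k\in P_{k+1}$. We then say that $n$ has \emph{level} $k$, and we call $n+a2^k$ its \emph{parent} and $n-a2^k\in H_{k+2}$ its \emph{back}. There is at most one site that lies in all the $H_k$ and thus has no level.

In a regular sequence, the arrows alternate along each $P_k$. We will constantly use the following consequence.
\begin{equation}\label{eq:sym}
\text{If $n\in H_k$ and $2^k\nmid j$, then $n\pm j$ have the same level $<k$ and opposite arrows.}
\end{equation}
Indeed, if $j$ is an odd multiple of $2^i$, then $n\pm j\in P_i$ differ by an odd multiple of $2^{i+1}$. Only the levels below $k$ are needed for this.

We call a two-sided sequence \emph{degenerate} if there are an arithmetic progression $H$ and $\nu\in\Z/3\Z$ such that the sequence of marks is periodic and symmetric about each point of $H$, and all four pairs $(\nu,\pm1)$, $(\nu+1,\pm1)$ occur as the mark and arrow among any six consecutive sites of $H$.

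\begin{prop}\label{prop:skeleton}
Every admissible two-sided sequence is regular or degenerate. In the first case, one can take $H_k=2^k\Z$ for $k\leq4$.
\end{prop}
\begin{proof}
Suppose that $H_0,\dots,H_{k+1}$ have been constructed, that $P_0,\dots,P_k$ have the required marks and $P_0,\dots,P_{k-1}$ the required arrows, and that the marks on $H_k$ are not all equal. By the choice of the sets $A_n$, this holds for $k=0$ and $H_1=2\Z$. By \eqref{eq:sym}, at a site of $H_k$ the views $\pi_1,\pi_2$ can break only at multiples of $2^k$. So we ignore the sites outside $H_k$ and use $2^k$ as the unit of length. Put $p=k\bmod3$, and call the sites of $H_{k+1}$ \emph{holes}.

\smallskip

Assume first that all holes have the same mark. Then two distinct marks alternate along $H_k$, and we can write them as $\nu$ and $\nu+1$. By (M2), the two neighbours of a site with mark $\nu+1$ have opposite arrows. By (M2) again, this site cannot have the same arrow as both the sites at distance $2$. Hence the sequence is degenerate with $H=H_k$.

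\smallskip

Assume now that the marks of the holes are not all equal. Rule (M2) gives:
\begin{itemize}
\item[$(*)$] If two consecutive holes have different marks, then the site between them points to one that has mark $p+1$.
\end{itemize}
We claim that no two consecutive holes have the same mark $\mu\neq p+1$. Otherwise, take a maximal run of at least two such holes. It has an end, and as the rules are symmetric, we may assume that it has a right end $q$. By $(*)$, the hole $q+2$ has mark $p+1$ and $q+1$ points to the right.

The break of $\pi_1$ at $q$ is $(\mu,p+1)$. By (M1), one of its entries is $\mu+1$, so $\mu=p$. As neither entry is $p+2$, the site $q$ points to the right. Now (M2) at $q$ shows that $q-1$ points to the left. If $q-4$ had mark $p$, then $\pi_1$ would break at the site $q-1$ at distance $3$, with front mark $p$, contrary to (M1). Thus $q-2$ is the left end of the run. The symmetric argument at $q-2$ shows that $q-1$ points to the right. This contradiction proves the claim.

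By the claim and $(*)$, both neighbours of a hole with mark $\neq p+1$ point away from it. The neighbours of a hole with mark $p+1$ have opposite arrows by (M2). Therefore the arrows alternate along $P_k$, and the holes to which they point form a progression $P_{k+1}$, all of whose sites have mark $p+1$. This completes the induction step. The last assertion follows from the arrows prescribed by the sets $A_n$.
\end{proof}

Degenerate sequences will be excluded in Section \ref{sec:frac} with the help of the following observation.

\begin{lem}\label{lem:four}
No pair is an allowed break of $\pi_1$ at each of four sites whose marks and arrows are $(\nu,\pm1)$ and $(\nu+1,\pm1)$.
\end{lem}
\begin{proof}
A pair allowed for both $(\nu,1)$ and $(\nu,-1)$ does not involve $\star$, and by (M1) its entries are $\nu+1$ and $\nu+2$. For the other two sites, its entries would have to be $\nu+2$ and $\nu$.
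\end{proof}

\subsection{Registers}

For $t\in\Z/3\Z$, the view $\rho_t$ shows the arrow and the registers of the letters with mark $t$. At a site with mark $\nu$ and registers $(c^-,c)$, we require:
\begin{itemize}
\item[(R1)] If both entries of the break of $\rho_\nu$ are non-blank, then both have registers $(c^-,c)$.
\item[(R2)] If exactly one entry of the break of $\rho_{\nu+1}$ is non-blank, then its first register is $c$.
\end{itemize}

\begin{lem}\label{lem:registers}
In a regular admissible sequence, the registers are constant on each $P_k$, and the first register on $P_{k+1}$ equals the second register on $P_k$.
\end{lem}
\begin{proof}
The registers on $P_0$ are prescribed. Let $k\geq1$ and suppose that they are constant on each level below $k$. Then by \eqref{eq:sym}, no site of such a level occurs in the breaks considered below.

Each site of $P_k$ is the parent of a site of $P_{k-1}$ whose back lies in $P_{k+1}$. Rule (R2) at this site shows that the first register on $P_k$ has the required value.

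It remains to compare the second registers of two consecutive sites $n,n'\in P_k$. Let $h$ be their midpoint. If the back of $n$ or of $n'$ has mark $\neq k\bmod3$, then $\rho_k$ breaks at this site at distance $2^{k+1}$, where the two arrows are equal, and (R1) applies. This is always the case when $h\in P_{k+1}$, for then one of the two backs lies in $P_{k+2}$.

In the remaining case, $h$ is the back of both $n$ and $n'$ and has mark $k\bmod3$. By (R2), the second registers of $n$ and $n'$ are the first registers of their parents $h\pm2^{k+1}$. As $h\notin P_{k+2}$, it is also the back of these parents. So $\rho_{k+1}$ breaks at each of them at distance $2^{k+2}$, and their registers agree by (R1).
\end{proof}

\begin{lem}\label{lem:model}
In the model sequence, all breaks of $\pi_1$, $\pi_2$, and $\rho_t$ are allowed.
\end{lem}
\begin{proof}
Consider a site $n$ of level $k$ with mark $\nu$ and arrow $a$. By \eqref{eq:sym}, only the distances divisible by $2^k$ matter. If $n=2^k$, then $a=1$ and every break has left entry $\star$. Otherwise the back $h=n-a2^k$ has level at least $k+2$.

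The parent is blank in $\rho_\nu$. Hence a break of $\rho_\nu$ with two non-blank entries occurs at distance $2^{k+1}$, where both sites have level $k$. This gives (R1). If the mark of $h$ is not $\nu+1$, then $\pi_1$, $\pi_2$, and $\rho_{\nu+1}$ break at distance $2^k$, and (M1), (M2), (R2) hold.

If $h$ has mark $\nu+1$, then its level is at least $k+4$, and so the parent has arrow $a$. Thus $\pi_2$ breaks either at distance $2^k$ with both entries $(\nu+1,a)$, or at distance $2^{k+1}$ with both entries $(\nu,-a)$. At distance $3\cdot2^k$, the site in front has level $k+2$ and the site behind has level $k+1$. This is where $\pi_1$ breaks. The view $\rho_{\nu+1}$ breaks there too, unless it breaks at distance $2^k$ with two non-blank entries. In all cases the rules hold.
\end{proof}

\section{Rectangles of growing size}\label{sec:rect}

We will write a tiled rectangle row after row on the sites of one flagged level. The sites of the next flagged level separate the rows and check that adjacent rows fit together.

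\subsection{The remaining rules}

A \emph{row} is a word of length at least $3$ in triples $(\theta,b,b')\in\Theta\times\{0,1\}^2$, together with a number $r\in\Z/4\Z$. A \emph{head} and a \emph{tail} are words of length at least $3$ in a padding symbol. Rows, heads, and tails are called \emph{blocks}. We are interested in words that consist of a head, one or more rows, and a tail, subject to the following conditions.
\begin{enumerate}
\item[(i)] Consecutive rows have consecutive numbers. The row after the head has $r=0$ and $b=0$ everywhere. The row before the tail has $r=2$ and $b'=1$ everywhere.
\item[(ii)] The tiles of a row match horizontally when placed from west to east if $r$ is even, and from east to west if $r$ is odd.
\item[(iii)] In a row with $r\neq0$, we have $b'=b$ everywhere. In a row with $r=0$, this holds with exactly one exception, at which $(b,b')=(0,1)$.
\end{enumerate}

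These conditions become conditions on neighbouring places once we record at each place
\begin{itemize}
\item the type of its block, and whether the place is the first or the last one of the block,
\item for a row, its number, whether it is the first or the last row, and whether the exception in (iii) has already occurred,
\item a counter modulo $3$ that increases by $1$ at each step.
\end{itemize}
We thus obtain a finite directed graph $\Gamma$, computable from $\Theta$. The first place of a head is an \emph{initial} vertex and has no predecessor. The last place of a tail is a \emph{final} vertex and has no successor. Every word as above is spelled by a path from an initial to a final vertex, and the complete blocks along any path satisfy (i)--(iii). Thanks to the counter, no vertex is both a predecessor and a successor of the same vertex.

The first and last places of blocks, apart from the initial and final vertices, are \emph{boundary vertices}. Each has a \emph{mode} in $\{0,1,\circ\}$. The two boundary vertices at the joint of rows numbered $r-1$ and $r$ have mode $r\bmod2$, and those at a joint with a head or a tail have mode $\circ$.

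Every vertex also has two colours $\col_\varepsilon$, $\varepsilon\in\Z/2\Z$. For a place $(\theta,b,b')$ in a row numbered $r$, we put
\[
\col_r=(\text{south colour of }\theta,\ b),\qquad \col_{r+1}=(\text{north colour of }\theta,\ b').
\]
In heads and tails, both colours are a dummy symbol.

We now complete the alphabet $A$ by giving each flagged letter a vertex $\gamma\in\Gamma$ and its own mode $m\in\{0,1,\circ\}$. There are ten more views, in all of which the unflagged letters are blank.
\begin{itemize}
\item $F$ shows the arrow, the class, and the mode $m$ of every flagged letter.
\item $G_c$, for $c\in\Z/3\Z$, shows the arrow and the vertex of the flagged letters of class $c$.
\item $C_{c,\varepsilon}$, for $c\in\Z/3\Z$ and $\varepsilon\in\Z/2\Z$, shows the arrow and the class of every flagged letter, and also $\col_\varepsilon(\gamma)$ if the class is $c$.
\end{itemize}
A break of one of these views is \emph{short} if exactly one entry is blank, and \emph{long} if both entries are non-blank and have equal arrows. At a flagged site with class $c$, vertex $\gamma$, and mode $m$, we require:
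\begin{itemize}
\item[(S1)] The break of $G_c$ is long, or it is short and $\gamma$ is final. If it is long, then one entry carries a predecessor of $\gamma$ unless $\gamma$ is initial, and one carries a successor of $\gamma$ unless $\gamma$ is final.
\item[(S2)] The break of $F$ is short or long. If $\gamma$ is initial, it is short with an entry of class $c+2$. If $\gamma$ is neither initial nor final, it is short with an entry of class $c+1$ precisely when $\gamma$ is a boundary vertex, and then the mode of this entry is the mode of $\gamma$.
\item[(S3)] If $m\neq\circ$, then the break of $C_{c-1,m}$ is long.
\end{itemize}
This finishes the definition of the mirror system.

In a regular admissible sequence, these rules have a simple meaning. Let $n$ be a flagged site of level $k$, and consider a view that occurs in its rules. Take $j<2^{k+1}$, $j\neq2^k$. By \eqref{eq:sym} and Lemma \ref{lem:registers}, the sites $n\pm j$ are both blank, or both non-blank with opposite arrows. A break there would be neither short nor long, and so does not occur. The parent of $n$ has mark $1$ and is thus blank, while the sites $n\pm2^{k+1}$ are non-blank and have equal arrows. Hence:
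\begin{equation}\label{eq:read}
\begin{gathered}
\text{if the back of $n$ is non-blank, the break is short and occurs at distance $2^k$;}\\
\text{otherwise it is long and occurs at distance $2^{k+1}$.}
\end{gathered}
\end{equation}

\subsection{From sequences to tilings and back}

\begin{prop}\label{prop:sound}
If there is an admissible two-sided sequence that is not degenerate, then $\Theta$ tiles the plane.
\end{prop}
\begin{proof}
The sequence is regular by Proposition \ref{prop:skeleton}. Let $l_0<l_1<\cdots$ be its flagged levels. They are multiples of $3$, we have $l_0=0$ and $l_1=3$, and by Lemma \ref{lem:registers} the level $l_i$ has class $i\bmod3$. Suppose that $l_i$ and $l_{i+1}$ exist, and put $w=2^{l_{i+1}-l_i}\geq8$. We will show that
\begin{equation}\label{eq:goal}
\text{$\Theta$ tiles a $w\times(4w-1)$ rectangle, $l_{i+2}$ exists, and $2^{l_{i+2}-l_{i+1}}>w$.}
\end{equation}
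By induction, $\Theta$ then tiles arbitrarily large squares.

Put $c=i\bmod3$. We call the sites of level $l_i$ \emph{cells} and those of level $l_{i+1}$ \emph{mirrors}. The sites of $H_{l_i+1}$, i.e., the midpoints of consecutive cells, are \emph{holes}. There are $w$ cells between consecutive mirrors. All flagged holes lie in $H_{l_{i+1}}$, so any two of them are separated by at least $w/2\geq4$ cells.

\smallskip

By \eqref{eq:read}, a cell whose back has level $l_i+2$ has a long break in $G_c$. By (S1), this cell or one of the two neighbouring cells carries a non-final vertex. So there are infinitely many cells with non-final vertices. Starting from one of them, use (S1) to pass to successors in one direction and to predecessors in the other, stopping only at a final or an initial vertex. We never turn back, and so we obtain a path in $\Gamma$ written on consecutive cells.

The joints between its blocks are exactly the holes of class $c+1$ that it crosses. Indeed, by (S2) and \eqref{eq:read}, each of the two cells at a joint is adjacent to a hole of class $c+1$. As flagged holes are at least $4$ cells apart, this is the hole between them. Conversely, let the path cross a hole of class $c+1$. Each of the two adjacent cells is an initial, final, or boundary vertex by (S2). Since blocks have length at least $3$, the cells belong to different blocks.

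In particular, all blocks on the path are finite. Thus either the path has infinitely many rows, or it runs from a head to a tail and has at least three rows by (i).

\smallskip

Consider a joint between rows numbered $r-1$ and $r$, and suppose that it is a mirror. By (S2) it has mode $r\bmod2$, so by (S3) and \eqref{eq:read} the view $C_{c,r}$ breaks there only at the two neighbouring mirrors. This has two consequences. First, there is no other flagged hole between these two mirrors. Hence both rows end at mirrors, have length $w$, and contain no flagged hole. Second, the two rows have the same colours $\col_r$ at places symmetric about the joint. In view of (ii), this says that the second row fits on top of the first one, and that its bits $b$ are the bits $b'$ of the first one.

Every row has a mirror at one of its ends, because any two other holes of class $c+1$ are separated by a mirror. So if a row lies between two rows, then the previous paragraph shows that both its ends are mirrors. As there are at least three rows, every joint between two rows is therefore a mirror, and the rows form a correctly tiled strip of width $w$.

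By (iii), the number of bits equal to $1$ increases by one in every fourth row, and it stays between $0$ and $w$. Hence the path is finite. By (i), this number runs from $0$ to $w$, and so there are exactly $4w-1$ rows. This is the first part of \eqref{eq:goal}.

\smallskip

Our paths have bounded length, and so infinitely many cells carry an initial vertex. By (S2), the back of each of them is flagged of class $c+2$. At most one site has no level, so some level above $l_i$ is flagged of class $c+2$. Thus $l_{i+2}$ exists. Finally, the rows of one path cover an interval of length $(4w-1)2^{l_{i+1}+1}$ that contains no site of level $l_{i+2}$. Therefore $2^{l_{i+2}-l_{i+1}}\geq4w-1>w$.
\end{proof}

\begin{prop}\label{prop:complete}
If $\Theta$ tiles the plane, then there is an admissible one-sided sequence.
\end{prop}
\begin{proof}
We start from the model sequence. By Lemma \ref{lem:model}, we only need to choose the vertices and modes so that (S1)--(S3) hold. The sites of level $k_0=0$ get mode $\circ$.

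Fix $i\geq0$ and put $w=2^{k_{i+1}-k_i}$, so that $2^{k_{i+2}-k_{i+1}}=8w$. The interval between two consecutive non-negative multiples of $2^{k_{i+2}}$ contains $4w$ sites of level $k_{i+1}$. They divide its sites of level $k_i$ into a group of $w/2$, then $4w-1$ groups of $w$, and a last group of $w/2$.

Take a tiled $w\times(4w-1)$ rectangle and number its rows $0,1,\dots,4w-2$ from the south. Let the bit in the $t$th column change from $0$ to $1$ in row $4(t-1)$. Adding a head and a tail of length $w/2$, we get a path in $\Gamma$. Write this same path on the sites of level $k_i$ in each of the intervals, always starting from the endpoint of level $k_{i+2}$. Give each site of level $k_{i+1}$ the mode of the two boundary vertices next to it. The vertices on level $k_i$ and the modes on level $k_{i+1}$ are then symmetric about every multiple of $2^{k_{i+2}}$.

Let us check the rules, ignoring the breaks that involve $\star$, as they are allowed. Let $n$ have level $k_i$ and class $c$. The modes on all lower levels, and the vertices on the lower levels of class $c$, are symmetric about $n$. Hence \eqref{eq:read} holds for $F$ and $G_c$. The back of $n$ has level $k_{i+2}$ if its vertex is initial, has level $k_{i+1}$ if it is a boundary vertex, and is unflagged for all other non-final vertices. This gives (S1) and (S2).

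Now let $n$ have level $k_{i+1}$ and mode $m\neq\circ$. It lies between two rows, so its back is unflagged, and the colours $\col_m$ of these rows are symmetric about it. The vertices on the levels $k_{i-3},k_{i-6},\dots$ are symmetric about $n$ as well. Thus $C_{i,m}$ has a long break at $n$, as (S3) requires.
\end{proof}

\section{Passing to fractional parts}\label{sec:frac}

It remains to turn the mirror system into a subset of a torus. Two coordinates will serve as a clock, which allows us to replace $\varphi$ by a large power of it.

\begin{lem}\label{lem:clock}
For every even $N\geq48$, one can compute pairwise disjoint boxes $B_j\subset\T^2$, $j\in\Z/N\Z$, with the following properties.
\begin{enumerate}
\item There is $\eta\in\R^2$ such that $\eta\varphi^n$ lies in the interior of $B_n$ for all $n\geq0$.
\item If a Fibonacci sequence satisfies $y_n\in B_{j_n}$ for all $n\geq0$, then $j_{n+1}=j_n+1$ for all $n\geq1$.
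\end{enumerate}
\end{lem}
\begin{proof}
Put $\mu=1/\bigl(\sqrt5(\varphi^N-1)\bigr)$ and $p_j=\bigl(\Tr(\mu\varphi^j),\Tr(\mu\varphi^{j+1})\bigr)\in\T^2$. As $\Z[\varphi]$ has different $(\sqrt5)$, an integer combination of the $p_j$ vanishes if and only if the same combination of the $\varphi^j$ is divisible by $\varphi^N-1$. In particular, $p_j$ depends only on $j$ modulo $N$.

Suppose that $p_a=p_b+p_c$. After a common shift modulo $N$, we may assume that $0\leq a,b,c\leq2N/3$. The norm of $\varphi^a-\varphi^b-\varphi^c$ is then at most $9\varphi^{2N/3}$ in absolute value, whereas that of $\varphi^N-1$ is at least $\varphi^N-2$. Hence $\varphi^a=\varphi^b+\varphi^c$, which forces $\{b,c\}=\{a-1,a-2\}$. The same norm estimate shows that the $p_j$ are distinct.

Choose for $B_j$ disjoint rational squares centred at the $p_j$, so small that $B_a$ meets $B_b+B_c$ only if $p_a=p_b+p_c$. In (2) we then have $\{j_n,j_{n+1}\}=\{j_{n+2}-1,j_{n+2}-2\}$ for all $n$. So for $n\geq1$, the difference $j_{n+1}-j_n$ lies both in $\{1,2\}$ and in $\{\pm1\}$. For (1), take $\eta=(\mu,\mu\varphi)\varphi^{sN}$ with $s$ large.
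\end{proof}

\subsection{The polytopes}

For each view $\pi:A\to V$ we need a map $f:V\to\Z^t$ and a finite set $\mathcal L$ of integral linear forms such that
\begin{equation}\label{eq:signs}
\begin{gathered}
\text{for $u\neq v$, the numbers $\ell\bigl(f(u)-f(v)\bigr)$, $\ell\in\mathcal L$, are non-zero,}\\
\text{and their signs determine the ordered pair $(u,v)$.}
\end{gathered}
\end{equation}
Identify $V$ with $\{2,4,\dots,2^{|V|}\}$. Take $f(v)=(v,v^2)$ and the forms $\ell_s(X_1,X_2)=X_2-sX_1$ for odd $s$ with $1\leq s\leq2^{|V|+1}$. Then $\ell_s\bigl(f(u)-f(v)\bigr)=(u-v)(u+v-s)$. The value $s=1$ gives the sign of $u-v$, and the other values give $u+v$, which determines $\{u,v\}$. To obtain boxes, we instead take $f(v)=(v^2-sv)_s$ and let $\mathcal L$ consist of the coordinate functions. The rest of the proof applies to both choices.

Assign distinct powers $\kappa(x)$ of $2$ to the letters $x\in A$. For $i=-1,0,1$, let $E_i(x)$ be the integer vector with first coordinate $\kappa(x)$ and with one further group of coordinates for each view $\pi$, equal to
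\[
-f\bigl(\overline{\pi(x)}\bigr)\quad\text{if }i=-1,\qquad 0\quad\text{if }i=0,\qquad f\bigl(\pi(x)\bigr)\quad\text{if }i=1.
\]
We write $Y^\pi$ for the group of coordinates of a vector $Y$ that belongs to $\pi$.

Let $Q$ be an upper bound for all the $\kappa(x)$, for the absolute values of the entries of all the $f(v)$ and of all the $\ell(f(v))$, and for the sum of the absolute values of the coefficients of each $\ell$. Choose an even $L$ so that, with $\beta=\varphi^L$, the ratio $\beta/Q$ exceeds a sufficiently large absolute constant. As before, $\lambda=\beta^{-1}$ and $\tau=\beta+\lambda$.

For $m=3n+i$ with $i\in\{-1,0,1\}$, let $R_m$ be the set of points $Y/(\beta-\lambda)$ of the torus such that for some $x\in A_n$:
\begin{enumerate}
\item[(a)] every coordinate of $Y-E_i(x)$ is at most $1/4$ in absolute value;
\item[(b)] if $i=0$, the first coordinate of $Y$ differs from $(1+2\lambda)\kappa(x)$ by at most $\lambda/2$;
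\item[(c)] if $i=0$, then for each view $\pi$ there is $(u,v)\in\Omega_\pi(x)$ such that the vector
\[
\delta=Y^\pi-\lambda\Bigl(f\bigl(\pi(x)\bigr)-f\bigl(\overline{\pi(x)}\bigr)\Bigr)
\]
satisfies $\ell(\delta)\cdot\ell\bigl(f(u)-f(\bar v)\bigr)\geq0$ for all $\ell\in\mathcal L$.
\end{enumerate}
This is a finite union of polytopes, or of boxes for the second choice of $f$, and it depends only on $m$ modulo $96$. Apply Lemma \ref{lem:clock} with $N=96L$ and put
\[
R=\bigcup_{j=0}^{N-1}B_j\times R'_j,
\]
where $R'_j=R_{j/L}$ if $L\mid j$, and otherwise $R'_j$ is the whole torus, given by $-1\leq y\leq1$ in each coordinate. For the first choice of $f$, the dimension is $2+1+2\cdot15=33$.

The reason for these definitions is the following computation. Suppose that $D_{3n+i}=E_i(x_n)$ and $Y_m=\sum_j\lambda^{|m-j|}D_j$. Fix $n$ and a view $\pi$, and write $u_j=\pi(x_{n-j})$, $v_j=\pi(x_{n+j})$. Then the vector $\delta$ in (c), formed from $Y_{3n}$ and $x_n$, is
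\begin{equation}\label{eq:delta}
\delta_n=\sum_{j\geq1}\lambda^{3j-1}\Bigl(f(u_j)-f(\bar v_j)+\lambda^2\bigl(f(v_j)-f(\bar u_j)\bigr)\Bigr).
\end{equation}
The terms before the break vanish. So if $\pi$ has the break $(u,v)$ at distance $j$, then
\begin{equation}\label{eq:lead}
\ell(\delta_n)=\lambda^{3j-1}\Bigl(\ell\bigl(f(u)-f(\bar v)\bigr)+O(Q\lambda)\Bigr),
\end{equation}
and $\ell(\delta_n)$ has the sign of the non-zero integer $\ell\bigl(f(u)-f(\bar v)\bigr)$. By \eqref{eq:signs}, condition (c) for $\pi$ then holds if and only if the break is allowed, and in that case it holds with strict inequalities.

\subsection{Proof of Theorem \ref{thm:precise}}

\begin{proof}[Proof of part $(1)$]
Let $(x_n)_{n\geq1}$ be the sequence from Proposition \ref{prop:complete}. Put $D_{3n+i}=E_i(x_n)$ for $n\geq0$, where $\pi(x_0)=\star$ and $\kappa(x_0)=0$, and put $D_m=0$ for $m<-1$. Lemma \ref{lem:digits}(2), applied to each coordinate, gives a vector $\xi$ with $\xi\beta^m\equiv Y_m/(\beta-\lambda)$, where $Y_m=\sum_j\lambda^{|m-j|}D_j$.

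Let $m\geq2$. We have $Y_m=D_m+O(Q\lambda)$, which gives (a). If $m=3n$, then the first coordinate of $Y_m$ is $(1+2\lambda)\kappa(x_n)+O(Q\lambda^2)$, which gives (b). Every view breaks at the site $n$ at distance at most $n$, so \eqref{eq:lead} gives (c). All these inequalities are strict. With $\eta$ from Lemma \ref{lem:clock}, we conclude that $(\eta,\xi)\varphi^N\in Z(R^\circ)$.
\end{proof}

\begin{proof}[Proof of parts $(2)$ and $(3)$]
Consider a Fibonacci sequence in $R$ that either comes from a point of $Z(R)$, or lies in $R^\circ$. By Lemma \ref{lem:clock}, after dropping finitely many terms, its $n$th term lies in $B_n\times R'_n$. Discard the clock and write the term with index $Lm$ as $Y_m/(\beta-\lambda)\in R_m$, where $Y_m$ satisfies (a)--(c).

As $X^2-X-1$ divides $X^{2L}-\tau X^L+1$ in $\Z[X]$, the vectors $D_m$ from Lemma \ref{lem:digits}(1) are integral. Since $D_m=Y_m+O(Q\lambda)$, the vector $D_m$ equals the vector $E_i(x)$ in (a). The constant $e$ in that lemma is $O(Q)$ in each coordinate, and also after applying any $\ell\in\mathcal L$.

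For $n\geq1$, let $x',x,x''$ be the letters that belong to $m=3n-1,3n,3n+1$. The first coordinate of $Y_{3n}$ is $\kappa(x)+\lambda\bigl(\kappa(x')+\kappa(x'')\bigr)+O(Q\lambda^2)$. Hence (b) gives $\kappa(x')+\kappa(x'')=2\kappa(x)$, and so $x'=x=x''$. Denote this letter by $x_n$.

Formula \eqref{eq:delta} now holds with the sum restricted to $j<n$, up to an error $O(Q\lambda^{3n-1})$. So \eqref{eq:lead} remains valid for every break at distance $j<n$, and each such break is allowed. Choose multiples $t_s\to\infty$ of $32$ such that, for every $n\in\Z$, the letter $x_{n+t_s}$ is eventually equal to some $x^*_n$. Then $(x_n^*)$ is an admissible two-sided sequence. By Proposition \ref{prop:sound}, part (2) will follow once we show that it is not degenerate.

\smallskip

Suppose that it is degenerate, and fix thirteen consecutive elements of the corresponding progression $H$. For large $s$, their translates by $t_s$ carry the same letters in $(x_n)$. Let $J_s$ be the maximal interval of positive integers that contains these translates and on which $x_n$ and $x^*_{n-t_s}$ have the same marks.

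Assume that $1\notin J_s$ for some large $s$. Six consecutive ones of the thirteen translates lie strictly on the same side of the midpoint of $J_s$, which we take to be $+\infty$ if $J_s$ is infinite. Let $q\geq1$ be the integer just outside $J_s$ on that side. For each of the six sites $n$ we have $2n-q\in J_s$. Therefore $\pi_1$ breaks at $n$ at distance $|n-q|<n$, and the break consists of the marks of $x_q$ and $x^*_{q-t_s}$, in an order independent of $n$. This contradicts Lemma \ref{lem:four}.

Hence $1\in J_s$ for all large $s$, and so the marks of $(x_n)_{n\geq1}$ agree with a translate of the periodic sequence of marks of $(x^*_n)$. From now on we look only at the coordinates that belong to $\pi_1$. Extend the periodic sequence $(D_m)_{m\geq2}$ to a periodic sequence $(\widetilde D_m)_{m\in\Z}$, and put $\widetilde Y_m=\sum_j\lambda^{|m-j|}\widetilde D_j$. As in Lemma \ref{lem:digits}(1), there is a vector $e$ with
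\[
Y_m=\widetilde Y_m+\lambda^me\qquad\text{for }m\geq1.
\]
If $n$ is a centre of symmetry of the periodic sequence of marks, then \eqref{eq:delta} gives $\widetilde Y_{3n}=0$, and so $\delta_n=\lambda^{3n}e$.

We claim that $\ell(e)\neq0$ for all $\ell\in\mathcal L$. For a sequence in $R^\circ$, this is because the inequalities in (c) are strict. For a sequence coming from a point of $Z(R)$, there is $\zeta\in\R$ with $\ell(Y_m)/(\beta-\lambda)\equiv\zeta\beta^m\pmod1$. If $\ell(e)=0$, then the left-hand side has some period $T$ for $m\geq1$, so $\zeta(\beta^T-1)\beta^m\in\Z$ for $m=1,2$. As $\beta$ is irrational, $\zeta=0$. Since $|\ell(Y_m)|<\beta-\lambda$, we get $\ell(Y_m)=0$ and then $\ell(D_m)=0$ for all $m\geq1$. This contradicts \eqref{eq:signs}, as at least two marks occur.

By (c) and \eqref{eq:signs}, the signs of the numbers $\ell(e)$ thus determine a single pair that is an allowed break of $\pi_1$ at every centre of symmetry. This again contradicts Lemma \ref{lem:four}, and (2) is proved.

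\smallskip

Finally, let our sequence come from $\xi\in Z(R)\cap K^d$. The coordinatewise trace $\Tr(\xi\varphi^n)$ is periodic modulo $\Z^d$ and differs from $\xi\varphi^n$ by a vector that tends to $0$. Hence the integer vectors $D_m$ are eventually periodic, and $(x^*_n)$ has some period $T$, which we may take to be even. We have shown that this sequence is not degenerate, so it is regular. As $P_{k+1}$ is determined by $P_k$ and the arrows, the shift by $T$ preserves every $P_k$. Thus $2^k\mid T$ for all $k$, which is impossible. This proves (3).
\end{proof}

We have not tried to minimize the dimension. Our method, however, needs more than one progression, since a single inequality reveals only the sign of a break and not its two entries. It also needs irrational constants in (c), because the arrow at the central site is not its own mirror image. We do not know whether either restriction is necessary.

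\begin{quest}
Is there an algorithm that decides, given a finite union $I\subset\R/\Z$ of intervals with rational endpoints, whether $Z_\varphi(I)\neq\emptyset$?
\end{quest}

\end{document}
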